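\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Val}{\mathbf{Val}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}

\title{The pushforward approach to zonal valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Brauner, Hofst\"atter, and Ortega-Moreno that represents homogeneous zonal valuations by mixed area measures with a disk. The proof is an induction on the degree. Pushing forward along a direction orthogonal to the axis lowers degree and dimension by one and preserves the integral kernel, and a dissection into truncated prisms shows that this operation is injective in degrees at least two. No smooth valuations, integral transforms, or earlier classification theorems enter.

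As an application, we recover the Klain--Schneider theorem for zonal valuations.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K(\R^n)$ be the set of nonempty compact convex subsets of $\R^n$, called convex bodies, with the Hausdorff metric. A real function $\varphi$ on $\K(\R^n)$ is a \emph{valuation} if
\[
\varphi(K\cup L)+\varphi(K\cap L)=\varphi(K)+\varphi(L)
\]
for all convex bodies $K,L$ with convex union. The continuous, translation invariant valuations form a vector space $\Val(\R^n)$, and those with $\varphi(\lambda K)=\lambda^i\varphi(K)$ for all $\lambda>0$ form its subspace $\Val_i(\R^n)$.

By Hadwiger's theorem~\cite{Had}, the rotation invariant elements of $\Val_i(\R^n)$ are the multiples of the intrinsic volume $V_i$. Far more valuations are invariant under the group $\SO(n-1)$ of rotations fixing $e_n$, where $n\geq3$. Such valuations, and likewise such functions on the unit sphere $\S^{n-1}$, are called \emph{zonal}. Schuster and Wannerer~\cite{SW} described the smooth zonal valuations in their work on Minkowski valuations. Knoerr~\cite{Kno} then described all zonal elements of $\Val_i(\R^n)$ as principal value integrals against area measures.

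Brauner, Hofst\"atter, and Ortega-Moreno~\cite{BHO} found that the singularities disappear when the unit disk $\DD$ of $e_n^\perp$ serves as the reference body. Their result concerns the mixed area measures $S_i(K,\DD,\cdot)=S(K^{[i]},\DD^{[n-i-1]},\cdot)$, and the purpose of this article is to give it a simpler proof.

\begin{thmintro}[\cite{BHO}]\label{thm:A}
Let $n\geq 3$ and $1\leq i\leq n-1$. The zonal valuations in $\Val_i(\R^n)$ are precisely the maps
\[
K\longmapsto\int_{\S^{n-1}}g(u)\,dS_i(K,\DD,u)
\]
with $g\in C(\S^{n-1})$ zonal. Two such functions yield the same valuation exactly when they differ by a multiple of $\pair{e_n}{\cdot}$.
\end{thmintro}

The proof in \cite{BHO} restricts valuations to subspaces containing $e_n$. Injectivity of the restriction is derived from the theorems of Hadwiger~\cite{Had}, Klain~\cite{Kla} and Schneider~\cite{Sch96}, and McMullen~\cite{McM80}. Restriction changes the kernel by an Abel-type transform, so the proof goes on to invert this transform on smooth functions, classify smooth valuations, convert between the ball and the disk, and pass to the limit. Knoerr~\cite{Kno} gives two proofs of his classification. One approximates by the valuations of \cite{SW}. The other, based on an idea of Wannerer, reduces to degree one through the hard Lefschetz theorem for spherical valuations.

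\subsection*{The pushforward approach}

We also reduce to degree one, but by an elementary operation that does not change the kernel. For $\varphi\in\Val(\R^n)$ and a unit vector $v$, put
\[
\partial_v\varphi(K)=\varphi(K+[o,v])-\varphi(K),\qquad K\in\K(v^\perp),
\]
where $[o,v]$ is the segment from the origin to $v$. This is Alesker's \emph{pushforward}~\cite{Ale} along the orthogonal projection onto $v^\perp$. Up to a constant factor, $\partial_{e_1}$ takes the valuation in Theorem~\ref{thm:A} to the valuation with the same kernel, one degree and one dimension lower. Theorem~\ref{thm:A} therefore follows by induction from its easy case $i=1$ and the next statement, which we prove directly by cutting up polytopes.

\begin{thmintro}\label{thm:B}
Let $n\geq3$ and $i\geq2$. If $\varphi\in\Val_i(\R^n)$ is zonal and $\partial_{e_1}\varphi=0$, then $\varphi=0$.
\end{thmintro}

For Theorems~\ref{thm:A} and~\ref{thm:B}, we assume only the basic properties of mixed area measures and the textbook fact that valuations in $\Val_1(\R^n)$ are Minkowski additive. None of the classification theorems mentioned above is used.

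Several ingredients are borrowed. Reading off the kernel from cones is due to Knoerr~\cite{Kno} and, for the disk, to \cite{BHO}. Our treatment of degree one is that of \cite[Section~3.1]{BHO}, with the cones rescaled; the averaging behind it goes back to Hadwiger. Removing right prisms and then dissecting what is left is the classical strategy for valuations that vanish on lower dimensional bodies (see \cite{Had,Chen,Sch96}, and \cite{CLM} for convex functions). Finally, Brauner and Ortega-Moreno~\cite{BO} use pushforwards as a dimension reduction in their study of the regularity of generating functions of Minkowski valuations. Our contribution is the direct proof of Theorem~\ref{thm:B} and the resulting route to Theorem~\ref{thm:A}.

\subsection*{Applications}

The same induction recovers the two vanishing results from which Theorem~\ref{thm:A} was originally derived. A valuation \emph{vanishes on} a subspace $E$ if it is zero on $\K(E)$.

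\begin{thmintro}[\cite{BHO}]\label{thm:C}
Let $n\geq3$ and $0\leq i\leq n-1$, and let $E$ be an $(i+1)$-dimensional subspace containing $e_n$. Then zero is the only zonal valuation in $\Val_i(\R^n)$ that vanishes on $E$.
\end{thmintro}

\begin{corintro}[\cite{BHO}]\label{cor:D}
Let $n\geq3$ and let $H$ be a linear hyperplane containing $e_n$. The zonal valuations in $\Val(\R^n)$ that vanish on $H$ are precisely the maps
\begin{equation}\label{eq:KS}
K\longmapsto cV_n(K)+\int_{\S^{n-1}}f(u)\,dS_{n-1}(K,u),
\end{equation}
where $c\in\R$ and $f\in C(\S^{n-1})$ is zonal and equal to zero on $\S^{n-1}\cap e_n^\perp$.
\end{corintro}

\subsection*{Organization of the article}

Section~\ref{sec:tools} collects short computations on pushforwards, cones, and Minkowski averages. Theorem~\ref{thm:B} is proved in Section~\ref{sec:inj} and Theorem~\ref{thm:A} in Section~\ref{sec:main}. Section~\ref{sec:app} contains the applications.

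\section{Pushforwards, cones, and averages}\label{sec:tools}

Since the induction lowers the dimension, we have to admit $n=2$. In the plane, \emph{zonal} will mean invariant under the reflection in the axis $\R e_2$. Thus, for every $n\geq2$, the group defining zonality is transitive on the unit sphere of $e_n^\perp$. We identify $e_1^\perp$ with $\R^{n-1}$ so that the axes correspond. As usual, $h_K$ is the support function of $K$, $K|E$ is its orthogonal projection onto $E$, and $\kappa_m$ is the volume of the unit ball of $\R^m$.

The measures $S_i(K,\DD,\cdot)$ are determined by the surface area measure through
\begin{equation}\label{eq:steiner}
S_{n-1}(\lambda K+\DD,\cdot)=\sum_{i=0}^{n-1}\binom{n-1}{i}\lambda^iS_i(K,\DD,\cdot),\qquad\lambda\geq0.
\end{equation}
The continuous zonal functions on $\S^{n-1}$ are the functions $\bar g(\pair{e_n}{\cdot})$ with $\bar g\in C[-1,1]$. For $1\leq i\leq n-1$, we write
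\[
\psi^n_{i,\bar g}(K)=\int_{\S^{n-1}}\bar g(\pair{e_n}{u})\,dS_i(K,\DD,u).
\]
By the standard properties of mixed area measures \cite[Section~5.1]{Sch14}, $\psi^n_{i,\bar g}$ is a zonal element of $\Val_i(\R^n)$, and it is zero if $\bar g$ is linear.

\subsection{The pushforward}

We first check that $\partial_{e_1}$ acts on zonal valuations, and then compute it on $\psi^n_{i,\bar g}$.

\begin{lem}\label{lem:push}
Let $i\geq1$, $\varphi\in\Val_i(\R^n)$, and $v\in\S^{n-1}$. Then $\partial_v\varphi\in\Val_{i-1}(v^\perp)$ and
\begin{equation}\label{eq:linear}
\varphi(K+t[o,v])=\varphi(K)+t\,\partial_v\varphi(K),\qquad K\in\K(v^\perp),\ t\geq0.
\end{equation}
If $n\geq3$ and $\varphi$ is zonal, then $\partial_{e_1}\varphi$ is zonal.
\end{lem}

\begin{proof}
Clearly, $\partial_v\varphi\in\Val(v^\perp)$. Cutting the prism parallel to its base shows that the continuous function $t\mapsto\varphi(K+t[o,v])-\varphi(K)$ is additive, which gives \eqref{eq:linear}. Hence,
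\[
\partial_v\varphi(\lambda K)=\lambda^i\big(\varphi(K+\lambda^{-1}[o,v])-\varphi(K)\big)=\lambda^{i-1}\partial_v\varphi(K).
\]
Every orthogonal map of $e_1^\perp$ fixing $e_n$ extends to an element of $\SO(n-1)$ that sends $e_1$ to $\pm e_1$. Since $[o,-e_1]$ is a translate of $[o,e_1]$, the last claim follows.
\end{proof}

\begin{lem}\label{lem:kernel}
For $2\leq i\leq n-1$ and $\bar g\in C[-1,1]$,
\[
\partial_{e_1}\psi^n_{i,\bar g}=\frac{i}{n-1}\,\psi^{n-1}_{i-1,\bar g}.
\]
\end{lem}

\begin{proof}
For $M\in\K(\R^n)$ and $\lambda\geq0$, we have the familiar identity
\[
S_{n-1}(M+\lambda[o,e_1],\cdot)=S_{n-1}(M,\cdot)+\lambda S'_{n-2}(M|e_1^\perp,\cdot),
\]
where $S'_{n-2}$ is the surface area measure in $e_1^\perp$. Indeed, if $M$ is a polytope, adding the segment translates the faces with normals $u\notin e_1^\perp$, and it increases the $(n-1)$-volume of the face $F$ with normal $u\in e_1^\perp$ by $\lambda V_{n-2}(F|e_1^\perp)$. Weak continuity gives the general case.

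Take $M=\lambda K+\DD$ with $K\in\K(e_1^\perp)$. Then $M|e_1^\perp=\lambda K+\DD'$, where $\DD'$ is the unit disk of $e_1^\perp\cap e_n^\perp$. We integrate $\bar g(\pair{e_n}{\cdot})$, expand by \eqref{eq:steiner}, and compare the coefficients of $\lambda^i$. This yields $\binom{n-1}{i}\partial_{e_1}\psi^n_{i,\bar g}(K)=\binom{n-2}{i-1}\psi^{n-1}_{i-1,\bar g}(K)$.
\end{proof}

\subsection{Evaluation on cones}

For $s\in[-1,1]$, and with $\sgn0=1$, let
\[
C_s=\conv\big(|s|\DD\cup\{\sgn(s)\sqrt{1-s^2}\,e_n\}\big).
\]
These cones have slant height one, and $C_{\pm1}=\DD$. As $s\to0^\pm$, they tend to the segments $[o,\pm e_n]$, which are translates of each other. Consequently, $s\mapsto\varphi(C_s)$ is continuous on $[-1,1]$ for every $\varphi\in\Val(\R^n)$.

\begin{lem}\label{lem:cones}
For $1\leq i\leq n-1$, $\bar g\in C[-1,1]$, and $s\in[-1,1]$,
\begin{equation}\label{eq:cones}
\psi^n_{i,\bar g}(C_s)=\kappa_{n-1}|s|^{i-1}\big(\bar g(s)+|s|\,\bar g(-\sgn s)\big).
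\end{equation}
In particular, $\psi^n_{i,\bar g}=0$ only if $\bar g$ is linear.
\end{lem}

\begin{proof}
By continuity, we may assume that $0<|s|<1$. The body $\lambda C_s+\DD$ is a frustum with radii $1$ and $1+\lambda|s|$ and slant height $\lambda$, whose lateral normals satisfy $\pair{e_n}{u}=s$. Summing over the two bases and the lateral surface, we see that the integral of $\bar g(\pair{e_n}{\cdot})$ against its surface area measure is
\[
\kappa_{n-1}\Big(\bar g(\sgn s)+(1+\lambda|s|)^{n-1}\bar g(-\sgn s)+\frac{(1+\lambda|s|)^{n-1}-1}{|s|}\,\bar g(s)\Big).
\]
Now \eqref{eq:cones} follows from \eqref{eq:steiner}. If $\psi^n_{i,\bar g}=0$, then $\bar g(s)=-|s|\bar g(-\sgn s)$ for $s\neq0$. Taking $s=1$ gives $\bar g(-1)=-\bar g(1)$, so $\bar g(s)=s\bar g(1)$ throughout.
\end{proof}

\subsection{Minkowski averages}

The one result from valuation theory that we need is the following (see \cite{Had,McM77} or \cite[Section~6.3]{Sch14}).

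\begin{thm}\label{thm:additive}
Every $\varphi\in\Val_1(\R^n)$ satisfies $\varphi(K+L)=\varphi(K)+\varphi(L)$ for $K,L\in\K(\R^n)$.
\end{thm}

Let $(K_\tau)$ be a continuous family of convex bodies, indexed by a compact metric space with a Borel probability measure $d\tau$. Its \emph{Minkowski average} is the body $M$ with $h_M=\int h_{K_\tau}\,d\tau$. Riemann sums approximate $M$ by finite Minkowski combinations of the $K_\tau$, so Theorem~\ref{thm:additive} and continuity give
\begin{equation}\label{eq:average}
\varphi(M)=\int\varphi(K_\tau)\,d\tau,\qquad\varphi\in\Val_1(\R^n).
\end{equation}
In particular, if $\varphi\in\Val_1(\R^n)$ is invariant under a compact group $G$ of orthogonal maps, then it takes the same value on $K$ as on the \emph{$G$-mean} of $K$. By this we mean the $G$-invariant body obtained by averaging $(\vartheta K)_{\vartheta\in G}$ with respect to the Haar probability measure.

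\section{Injectivity of the pushforward}\label{sec:inj}

In this section we prove Theorem~\ref{thm:B}. We state it in a form that allows every dimension and every axis, so that the hypotheses survive the passage to hyperplanes.

\begin{prop}\label{prop:vanish}
Let $n\geq1$ and $i\geq2$, and let $e\in\R^n$ be a unit vector. Suppose that $\varphi\in\Val_i(\R^n)$ satisfies:
\begin{enumerate}
\item[(a)] $\varphi$ is invariant under all rotations in $\SO(n)$ that fix $e$;
\item[(b)] $\partial_v\varphi=0$ for all unit vectors $v\in e^\perp$.
\end{enumerate}
Then $\varphi=0$.
\end{prop}

\begin{proof}
We use induction on $n$, for all $i\geq2$ at once. By homogeneity, $\varphi$ is zero on points. If $n=1$, bisecting a segment $2I$ gives $2^i\varphi(I)=2\varphi(I)$, so $\varphi=0$. Let $n\geq2$.

\medskip
\emph{Step 1: Lower dimensional bodies.}
Given a linear hyperplane $H$, choose a unit vector $a\in H$ with $e|H\in\R a$. Then $H\cap a^\perp\subseteq e^\perp$, and every rotation of $H$ fixing $a$, extended by the identity on $H^\perp$, fixes $e$. Thus, the restriction of $\varphi$ to $\K(H)$ satisfies (a) and (b) with axis $a$, and it is zero by induction. It follows that $\varphi$ is zero on all bodies with empty interior. In particular, when a hyperplane cuts a body in two, the values of $\varphi$ on the pieces add up to its value on the whole.

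\medskip
\emph{Step 2: Right prisms.}
The valuation $\nu=\partial_e\varphi\in\Val_{i-1}(e^\perp)$ is invariant under all rotations of $e^\perp$. By Step~1, $\nu(Q)=\varphi(Q+[o,e])$, so for unit vectors $v\in e^\perp$,
\[
\partial_v\nu(Q)=\partial_v\varphi(Q+[o,e])=0,\qquad Q\in\K(e^\perp\cap v^\perp).
\]
If $i\geq3$, then $\nu=0$ by induction.

If $i=2$, then $\nu$ has degree one, and taking $Q=\{o\}$ shows that it is zero on segments. For $n=2$, this means that $\nu=0$. For $n\geq3$, the rotation mean in $e^\perp$ of any body is a ball, and that of a unit segment has positive radius. By \eqref{eq:average}, $\nu$ is zero on the balls of $e^\perp$, and hence on all of $\K(e^\perp)$.

In all cases, \eqref{eq:linear} now gives $\varphi(Q+t[o,e])=0$ for $Q\in\K(e^\perp)$ and $t\geq0$.

\medskip
\emph{Step 3: Truncated prisms.}
Fix $y\in e^\perp$. For $Q\in\K(e^\perp)$ and $c<\min_{x\in Q}\pair{y}{x}$, let
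\[
Z_y(Q,c)=\{x+te:\ x\in Q,\ c\leq t\leq\pair{y}{x}\}.
\]
Changing $c$ adds or removes a right prism. By Steps~1 and~2, the number
\[
\mu(Q)=\varphi(Z_y(Q,c))
\]
is therefore independent of $c$. A single $c$ serves for all $Q$ in a bounded region, and $Z_y(\cdot,c)$ is continuous and respects unions and intersections. Hence, $\mu$ is a continuous valuation on $\K(e^\perp)$. Moreover,
\begin{align*}
Z_y(Q+x,c+\pair{y}{x})&=Z_y(Q,c)+x+\pair{y}{x}e&&\text{for }x\in e^\perp,\\
Z_y(\lambda Q,\lambda c)&=\lambda Z_y(Q,c)&&\text{for }\lambda>0,\\
Z_y(\vartheta Q,c)&=\vartheta Z_y(Q,c)&&\text{for rotations $\vartheta$ fixing $e$ and $y$},\\
Z_y(Q+[o,v],c)&=Z_y(Q,c)+[o,v]&&\text{for }v\in e^\perp\cap y^\perp.
\end{align*}
The first two identities show that $\mu\in\Val_i(e^\perp)$. Choose a unit vector $a\in e^\perp$ with $y\in\R a$. The third identity shows that $\mu$ satisfies (a) with axis $a$. The fourth shows that it satisfies (b), because $Q\subseteq v^\perp$ implies $Z_y(Q,c)\subseteq v^\perp$. By induction, $\mu=0$.

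After a translation in direction $e$, we conclude that $\varphi$ is zero on
\[
Z(Q,c,\ell)=\{x+te:\ x\in Q,\ c\leq t\leq\ell(x)\}
\]
for every $Q\in\K(e^\perp)$, every affine function $\ell$ on $e^\perp$, and every $c<\min_Q\ell$.

\medskip
\emph{Step 4: Polytopes.}
An $n$-dimensional polytope $P$ lies between the graphs of two piecewise affine functions on $P|e^\perp$. Finitely many cuts by hyperplanes parallel to $e$ divide it into pieces
\[
P'=\{x+te:\ x\in Q,\ \ell_1(x)\leq t\leq\ell_2(x)\},
\]
where $\ell_1$ and $\ell_2$ are affine and $\ell_1\leq\ell_2$ on $Q$. For $c<\min_Q\ell_1$, the graph of $\ell_1$ cuts $Z(Q,c,\ell_2)$ into $Z(Q,c,\ell_1)$ and $P'$. By Steps~1 and~3, $\varphi(P')=0$, and so $\varphi(P)=0$. Since polytopes are dense in $\K(\R^n)$, this completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $n\geq3$, every unit vector in $e_n^\perp$ has the form $\vartheta e_1$ with $\vartheta\in\SO(n-1)$, and $\partial_{\vartheta e_1}\varphi(\vartheta K)=\partial_{e_1}\varphi(K)=0$ for $K\in\K(e_1^\perp)$. Thus, Proposition~\ref{prop:vanish} applies with $e=e_n$.
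\end{proof}

The assumption $i\geq2$ is necessary: the width in direction $e_n$ is a zonal valuation of degree one that is annihilated by $\partial_{e_1}$.

\section{The Hadwiger type theorem for zonal valuations}\label{sec:main}

We now prove Theorem~\ref{thm:A}. The induction starts from the observation in \cite[Section~3.1]{BHO} that cones determine a zonal valuation of degree one.

\begin{lem}\label{lem:degree1}
Let $n\geq2$ and let $\varphi\in\Val_1(\R^n)$ be zonal. If $\varphi(C_s)=0$ for all $s\in[-1,1]$, then $\varphi=0$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:additive}, $\varphi$ is zero on the translates of $\lambda C_s+r\DD$ for all $\lambda,r\geq0$. These include all disks, cones, cylinders, and frusta with axis $\R e_n$. A body of revolution about $\R e_n$ with polygonal meridian is cut into finitely many such bodies by hyperplanes orthogonal to $e_n$, and adjacent pieces meet in disks. Hence, $\varphi$ is zero on these bodies and, by continuity, on all bodies of revolution about $\R e_n$. The mean of any convex body under the group defining zonality is such a body of revolution, so $\varphi=0$ by \eqref{eq:average}.
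\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We know that $\psi^n_{i,\bar g}$ is a zonal element of $\Val_i(\R^n)$ and, by Lemma~\ref{lem:cones}, that it is zero exactly when $\bar g$ is linear. It remains to show that every zonal $\varphi\in\Val_i(\R^n)$ has this form. We use induction on $i$, for all $n\geq i+1$ at once.

For $i=1$, define $\bar g\in C[-1,1]$ by
\[
\kappa_{n-1}\bar g(s)=\varphi(C_s)-\tfrac12|s|\varphi(\DD).
\]
Then $\kappa_{n-1}\bar g(\pm1)=\frac12\varphi(\DD)$, so \eqref{eq:cones} gives $\psi^n_{1,\bar g}(C_s)=\varphi(C_s)$ for all $s$. By Lemma~\ref{lem:degree1}, $\varphi=\psi^n_{1,\bar g}$.

Let $i\geq2$, so that $n\geq3$. By Lemma~\ref{lem:push}, $\partial_{e_1}\varphi$ is a zonal element of $\Val_{i-1}(\R^{n-1})$. The induction hypothesis and Lemma~\ref{lem:kernel} provide $\bar g\in C[-1,1]$ with
\[
\partial_{e_1}\varphi=\frac{i}{n-1}\,\psi^{n-1}_{i-1,\bar g}=\partial_{e_1}\psi^n_{i,\bar g}.
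\]
By Theorem~\ref{thm:B}, $\varphi=\psi^n_{i,\bar g}$.
\end{proof}

\section{Applications}\label{sec:app}

Finally, we derive the two vanishing results stated in the introduction. They play no role in the proof of Theorem~\ref{thm:A}.

\subsection{Restrictions to subspaces}

Theorem~\ref{thm:B} reduces this problem to degree one as well. There, we average triangles and appeal to the injectivity of the Laplace transform.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\varphi\in\Val_i(\R^n)$ be zonal and vanish on $E$. If $i=0$, then $\varphi$ is constant, hence zero. For $i\geq1$, we use induction on $i$, for all $n\geq i+1$ at once. The case $n=i+1$ is trivial. Otherwise $n\geq3$, and after a rotation in $\SO(n-1)$ we may assume that $e_1\in E$.

Let $i=1$ and fix $\sigma\in\{-1,1\}$. For $r\geq0$, consider the triangle and the cone
\[
T_r=\conv\{-re_1,re_1,\sigma e_n\}\subseteq E,\qquad B_r=\conv(r\DD\cup\{\sigma e_n\}).
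\]
The function $F(r)=\varphi(B_r)$ is continuous, and it is $O(1+r)$ because $\varphi$ has degree one and is bounded on the bodies contained in the unit ball. Write $x=(x',x_n)$, and let $d\theta$ be the uniform probability measure on the unit sphere $\S^{n-2}$ of $e_n^\perp$. The support function of the $\SO(n-1)$-mean of $T_r$ at $x$ is
\[
\int_{\S^{n-2}}\max\{r|\pair{\theta}{x'}|,\sigma x_n\}\,d\theta
=\int_{\S^{n-2}}\max\{r|\theta_1|\,\|x'\|,\sigma x_n\}\,d\theta
=\int_{\S^{n-2}}h_{B_{r|\theta_1|}}(x)\,d\theta .
\]
Applying \eqref{eq:average} twice, we get $\int_{\S^{n-2}}F(r|\theta_1|)\,d\theta=\varphi(T_r)=0$ for all $r\geq0$. Polar coordinates and Fubini's theorem then give, for every $\lambda>0$,
\[
0=\int_{\R^{n-1}}F(|z_1|)\,e^{-\lambda\|z\|^2}\,dz
=\Big(\frac{\pi}{\lambda}\Big)^{\frac{n-2}{2}}\int_0^\infty\frac{F(\sqrt t)}{\sqrt t}\,e^{-\lambda t}\,dt .
\]
Hence, $F=0$ for both choices of $\sigma$. Each $C_s$ with $|s|<1$ is a dilate of one of the cones $B_r$, so $\varphi(C_s)=0$ for these $s$, and by continuity also for $s=\pm1$. Lemma~\ref{lem:degree1} yields $\varphi=0$.

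Let $i\geq2$. The zonal valuation $\partial_{e_1}\varphi\in\Val_{i-1}(e_1^\perp)$ vanishes on the $i$-dimensional subspace $E\cap e_1^\perp$, which contains $e_n$. It is zero by induction, and $\varphi=0$ by Theorem~\ref{thm:B}.
\end{proof}

\subsection{The zonal Klain--Schneider theorem}

To drop homogeneity, we use two more classical facts (see \cite[Sections~6.3 and~6.4]{Sch14}): McMullen's decomposition $\Val(\R^n)=\bigoplus_{i=0}^n\Val_i(\R^n)$ from \cite{McM77}, and Hadwiger's result that $\Val_n(\R^n)=\R V_n$.

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Write $H=w^\perp$ with $w\in\S^{n-1}\cap e_n^\perp$. If $f$ is zonal, the map \eqref{eq:KS} is a zonal element of $\Val(\R^n)$ whose value on $K\in\K(H)$ is $2f(w)V_{n-1}(K)$. It therefore vanishes on $H$ exactly when $f$ is zero on $\S^{n-1}\cap e_n^\perp$.

Conversely, let $\varphi\in\Val(\R^n)$ be zonal and vanish on $H$. The values $\varphi_i(K)$ of its homogeneous components are the coefficients of the polynomial $\lambda\mapsto\varphi(\lambda K)$, so each $\varphi_i$ is zonal and vanishes on $H$. For $i\leq n-2$, the hyperplane $H$ contains an $(i+1)$-dimensional subspace through $e_n$, and Theorem~\ref{thm:C} gives $\varphi_i=0$. Applying Theorem~\ref{thm:A} to $\varphi_{n-1}$ and Hadwiger's result to $\varphi_n$, we find that $\varphi$ has the form \eqref{eq:KS} with $f$ zonal. By the first paragraph, $f$ is zero on $\S^{n-1}\cap e_n^\perp$.
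\end{proof}

\begin{thebibliography}{99}

\bibitem{Ale} S.~Alesker, \emph{A Fourier-type transform on translation-invariant valuations on convex sets}, Israel J. Math. \textbf{181} (2011), 189--294.

\bibitem{BHO} L.~Brauner, G.~C. Hofst\"atter, and O.~Ortega-Moreno, \emph{The Klain approach to zonal valuations}, J. Funct. Anal. \textbf{290}, no.~3, Art.~111249. Section numbers refer to arXiv:2410.18651.

\bibitem{BO} L.~Brauner and O.~Ortega-Moreno, \emph{Convexity and area measures}, arXiv:2612.48972.

\bibitem{Chen} B.~Chen, \emph{A simplified elementary proof of Hadwiger's volume theorem}, Geom. Dedicata \textbf{105} (2004), 107--120.

\bibitem{CLM} A.~Colesanti, M.~Ludwig, and F.~Mussnig, \emph{The Hadwiger theorem on convex functions, IV: The Klain approach}, Adv. Math. \textbf{413} (2023), Art.~108832.

\bibitem{Had} H.~Hadwiger, \emph{Vorlesungen \"uber Inhalt, Oberfl\"ache und Isoperimetrie}, Springer, Berlin, 1957.

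\bibitem{Kla} D.~A. Klain, \emph{A short proof of Hadwiger's characterization theorem}, Mathematika \textbf{42} (1995), 329--339.

\bibitem{Kno} J.~Knoerr, \emph{Zonal valuations on convex bodies}, arXiv:2409.01897.

\bibitem{McM77} P.~McMullen, \emph{Valuations and Euler-type relations on certain classes of convex polytopes}, Proc. London Math. Soc. (3) \textbf{35} (1977), 113--135.

\bibitem{McM80} P.~McMullen, \emph{Continuous translation-invariant valuations on the space of compact convex sets}, Arch. Math. \textbf{34} (1980), 377--384.

\bibitem{Sch96} R.~Schneider, \emph{Simple valuations on convex bodies}, Mathematika \textbf{43} (1996), 32--39.

\bibitem{Sch14} R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, Cambridge, 2014.

\bibitem{SW} F.~E. Schuster and T.~Wannerer, \emph{Minkowski valuations and generalized valuations}, J. Eur. Math. Soc. \textbf{20} (2018), 1851--1884.

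\end{thebibliography}

\end{document}
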